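\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tom}{\widetilde{\omega}}
\newcommand{\tc}{\widetilde{c}_1}

\begin{document}

\title[Area inequalities for pinwheels]{A short proof of the area inequalities for pinwheels in symplectic rational and ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaloglou and Hauber found the symplectic forms on $S^2\times S^2$ and $\CP^2\#\overline{\CP^2}$ for which a certain homology class carries a Lagrangian $L_{n,1}$-pinwheel that misses a smooth sphere in one of two prescribed classes.
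We give a short proof of their theorems and remove the hypothesis on the sphere.
The pinwheels are built from one toric trapezoid and one inflation.
For the obstruction we write down a class with rational coefficients in the rational blow-up, show by two congruences that it is integral, and apply Taubes' inequality.
The blown-up manifold is never identified.
The same estimate gives their non-squeezing theorem for rational homology balls.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lagrangian pinwheel is a Lagrangian disc whose boundary wraps several times around a circle, the first example being a Lagrangian $\RP^2$.
Pinwheels entered symplectic topology with Khodorovskiy's work on the rational blow-up \cite{Kh13}, where they occur as skeleta of rational homology balls.
Evans and Smith \cite{ES}, who regarded them as vanishing cycles of Wahl singularities, showed that the pinwheels in $\CP^2$ are governed by the Markov equation.

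Once $b_2>1$, the supply of pinwheels can change with the class of the symplectic form.
Evans drew attention to this in \cite[Problem J.7]{Ev}, taking the $L_{3,1}$-pinwheel in $S^2\times S^2$ as a test case.

\begin{question}
For which symplectic forms on $S^2\times S^2$ or on $X_1=\CP^2\#\overline{\CP^2}$ does a given homology class carry an $L_{n,1}$-pinwheel?
\end{question}

The rational blow-up was applied to Lagrangian $\RP^2$s by Borman, Li and Wu \cite{BLW} and by Shevchishin and Smirnov \cite{SS}, and Adaloglou \cite{Ad} used it to settle Evans' test case.
Adaloglou and Hauber \cite{AH} then treated one homology class for each $n\geq 2$.
They assumed that the pinwheel is \emph{liminal}, that is, disjoint from a smooth sphere in one of two specified classes.
Our purpose is to give a short proof of their two main theorems.
The proof shows that this assumption can be dropped.

\subsection{Main results}

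Let $\omega_{a,b}$ be the product form on $S^2\times S^2$ that gives the factors $A$ and $B$ areas $a$ and $b$.
For $0<\mu<h$, let $\omega_{h,\mu}$ be the standard form on $X_1$ that gives the line $H$ area $h$ and the exceptional sphere $E$ area $\mu$.
Let $k\geq1$.

\begin{maintheorem}\label{thm:A}
The manifold $(S^2\times S^2,\omega_{a,b})$ contains an $L_{2k+1,1}$-pinwheel in the $\Z_{2k+1}$-homology class $A+kB$ if and only if
\[\frac{a}{k+1}<b<2a.\]
In that case the pinwheel can be chosen to miss both a symplectic sphere in the class $A+(k+1)B$ and a symplectic sphere in the class $2A+B$.
\end{maintheorem}

\begin{maintheorem}\label{thm:B}
The manifold $(X_1,\omega_{h,\mu})$ contains an $L_{2k,1}$-pinwheel in the $\Z_{2k}$-homology class $kH+(k+1)E$ if and only if
\[\mu<\frac{k}{k+1}h.\]
In that case the pinwheel can be chosen to miss both a symplectic sphere in the class $(k+1)H-kE$ and a symplectic sphere in the class $2H$.
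\end{maintheorem}

These statements contain Theorems A and B of \cite{AH}.
We prove them together, for all $n\geq2$ at once.

For the construction, \cite{AH} follows sequences of mutations of almost toric diagrams, in several cases according to the symplectic form.
We use a single diagram, that of the compactification of $B_{n,1}$ in \cite[Section 4.3]{AH}, which goes back to Symington \cite{Sy98}.
By itself it covers only part of the range.
One inflation along a sphere of square $4$ that misses the pinwheel gives the rest.
The inflation technique is due to Lalonde and McDuff \cite{LM,McD98}; for an earlier use of it to produce Lagrangians see \cite{BM}.

For the obstruction we keep the outline of \cite{SS,Ad,AH}: blow up the pinwheel and compute the area of a class of square $-1$.
The work lies in finding that class.
In \cite{AH} the blow-up is first shown to be a rational surface.
The disjoint sphere, together with classification theorems for smooth spheres and for fillings of lens spaces, then puts one homology class in normal form.
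The classes of the spheres created by the blow-up are found by a Diophantine case analysis, and a linear system is solved for the areas.

We skip all of these steps.
Over $\R$, the homology of the blow-up is the direct sum of the old homology and the span of the new spheres, and in this splitting the desired class has a one-line formula.
It only has to be shown to be integral, and this follows from the fact that $c_1$ is integral and characteristic (Lemma \ref{lem:integral}).
Taubes' inequality and the wall-crossing formula then bound its area.
The two classes to which we apply this are the ones at which \cite{AH} eventually arrives, called $E_n$ and $E_{n-1}$ there.
The comparison of the two homology lattices through the complement of the pinwheel appears for $\RP^2$ in \cite{SS}, and Lemma \ref{lem:integral} is an elementary instance of gluing lattices along discriminant groups \cite{Ni}.

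We also recover the three applications given in \cite{AH}.
The domains in the first one are defined in Section \ref{sec:pinwheels}.

\begin{maintheorem}[{\cite[Theorems C, D and E]{AH}}]\label{thm:C}
Let $n\geq2$.
\begin{enumerate}
\item The ball $B_{n,1}(1)$ embeds symplectically in the cylinder $B_{n,1}(\alpha,\infty)$ exactly when $\alpha\geq1$.
\item A standard neighborhood $V_{-m}$ of a symplectic sphere of square $-m$ contains no $L_{n,1}$-pinwheel if $m=n+1$, or if $m=4$ and $n$ is odd.
\item There is a Lagrangian $\RP^2$ in $(X_1,\omega_{h,\mu})$ exactly when $\mu<h/2$.
\end{enumerate}
\end{maintheorem}

Part (2) says that Khodorovskiy's smooth embeddings $B_{n,1}\hookrightarrow V_{-m}$ \cite{Kh14} have no symplectic counterpart.
Part (1) has since been extended to all $B_{p,q}$ by Adaloglou, Bargall\'o i G\'omez and Hauber \cite{ABH}, using neck-stretching and ideas from \cite{ABEHS}.
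We do not treat general $(p,q)$, and we do not decide whether every pinwheel in the classes above is liminal.

\subsection{Organization}
Sections \ref{sec:prelim} and \ref{sec:blowup} fix notation and state the standard results that we quote.
No result of \cite{AH} is used.
Section \ref{sec:construction} proves the existence halves of Theorems \ref{thm:A} and \ref{thm:B}, and Section \ref{sec:obstruction}, which is independent of it, proves the converses.
Theorem \ref{thm:C} is deduced in Section \ref{sec:corollaries}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $n\geq2$.
Let $(X,\omega)$ be $(S^2\times S^2,\omega_{a,b})$ if $n=2k+1$, and $(X_1,\omega_{h,\mu})$ if $n=2k$.
We identify homology with cohomology by Poincar\'e duality and write $c_1=c_1(X)$.
The following table defines a basis $F,Z$ of $H_2(X;\Z)$ and four further classes.
\[
\begin{array}{l|c|c}
 & n=2k+1 & n=2k\\ \hline
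F & B & H-E\\
Z & A-(k+1)B & (k+1)E-kH\\
R_1=-Z & (k+1)B-A & kH-(k+1)E\\
R_2=2Z+nF & 2A-B & 2E\\
W_1=Z+(n+1)F & A+(k+1)B & (k+1)H-kE\\
W_2=2Z+(n+2)F & 2A+B & 2H
\end{array}
\]
For either parity,
\begin{equation}\label{eq:numbers}
F^2=0,\quad F\cdot Z=1,\quad Z^2=-(n+1),\quad c_1\cdot F=2,\quad c_1\cdot Z=1-n.
\end{equation}
The homology class in Theorems \ref{thm:A} and \ref{thm:B} is $Z$ modulo $n$, the two spheres lie in the classes $W_1$ and $W_2$, and the inequalities read
\begin{equation}\label{eq:cone}
\omega(R_1)>0\quad\text{and}\quad\omega(R_2)>0.
\end{equation}
For even $n$ the second inequality is just $\mu>0$.

\subsection{Almost toric fibrations and Lagrangian pinwheels}\label{sec:pinwheels}

We use nodal trades, nodal slides and changes of branch cut as in \cite{Sy03,Ev}.
Let $\Delta\subset\R^2$ be the wedge spanned by $(0,1)$ and $(n^2,n-1)$, with one node joined to the vertex by a branch cut in the direction $(n,1)$.
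This is the almost toric base diagram of the rational homology ball $B_{n,1}$, whose skeleton is the visible pinwheel over the branch cut.
We write $B_{n,1}(\lambda)$ for the part over the triangle with vertices $0$, $\lambda(0,1)$ and $\lambda(n^2,n-1)$, with the side opposite $0$ removed.
We write $B_{n,1}(\alpha,\infty)$ for the part over $\Delta\cap\{x<n^2\alpha\}$.
In both cases the branch cut is taken short enough to lie inside the region.

An \emph{$L_{n,1}$-pinwheel} in $X$ is the image $L$ of the skeleton under a symplectic embedding of a neighborhood of the skeleton.
By shrinking with the Liouville flow, we may take this neighborhood to be $B_{n,1}(\lambda)$ for some $\lambda>0$; see also \cite[Lemma 3.4]{Kh13}.
An orientation of the $2$-cell of $L$ gives a class $[L]\in H_2(X;\Z_n)$, so $[L]$ is defined up to sign.

\subsection{Inflation}

\begin{lemma}[{\cite{LM}, \cite[Lemma 1.1]{McD98}}]\label{lem:inflation}
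Let $Q$ be a closed connected symplectic surface with $Q^2\geq0$ in a symplectic $4$-manifold $(Y,\Omega)$, and let $t\geq0$.
There is a symplectic form in the class $[\Omega]+t[Q]$ that agrees with $\Omega$ outside any prescribed neighborhood of $Q$ and keeps $Q$ symplectic.
If a second symplectic surface meets $Q$ positively and $\Omega$-orthogonally, it can be kept symplectic as well.
\end{lemma}

For the last sentence see \cite[Lemma 3.2]{LiMak}.
Positive transverse intersections of two symplectic surfaces can always be made orthogonal by a symplectic isotopy of one of them near the intersection points \cite[Lemma 2.3]{Go}.

\section{Rational blow-ups on rational and ruled surfaces}\label{sec:blowup}

\subsection{Two facts about symplectic $4$-manifolds}

The first fact is used for the construction.

\begin{theorem}[\cite{McD90,LM}]\label{thm:unique}
If $\omega'$ is a symplectic form on $X$ cohomologous to $\omega$, then $\omega'=\psi^*\omega$ for some diffeomorphism $\psi$ of $X$.
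\end{theorem}

We may assume that $\psi$ acts trivially on homology.
Indeed, the only nontrivial isometry of $H_2(X;\Z)$ that can fix $[\omega]$ is the exchange of $A$ and $B$ when $a=b$, and this is induced by a symplectomorphism.

The second fact is used for the obstruction.

\begin{theorem}[\cite{Ta,KM}]\label{thm:taubes}
Let $(Y,\Omega)$ be a closed, simply connected symplectic $4$-manifold with $b_2^+=1$ and canonical class $K=-c_1(Y)$.
If $G\in H_2(Y;\Z)$ satisfies $G^2=K\cdot G$, then $\Omega(G)\geq0$ or $\Omega(K-G)\geq0$.
\end{theorem}

We recall how this follows from the cited papers; compare \cite[Section 13.3]{MS}.
Let $SW(G)$ be the Seiberg--Witten invariant of the canonical spin$^c$ structure twisted by $G$, in the chamber of Taubes' perturbation.
The moduli space has dimension $G^2-K\cdot G=0$.
Conjugation exchanges the two chambers and replaces $G$ by $K-G$, so the wall-crossing formula \cite{KM,LL} says that $SW(G)+SW(K-G)$ is odd.
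By Taubes' inequality \cite{Ta}, a class with nonzero invariant has nonnegative area.

\subsection{Blowing up $L_{n,1}$-pinwheels}\label{sec:chain}

We recall the rational blow-up in its toric form \cite{Sy98,Kh13}, \cite[Chapter 9]{Ev}.
Suppose that $B_{n,1}(\lambda)$ is symplectically embedded in $X$, with pinwheel $L$, and let $0<r<\lambda$.
For $0\leq j\leq n-2$ put
\[u_j=1+j(n+1),\qquad v_j=n-1-j,\]
and define $\epsilon>0$ by $\epsilon\sum_ju_j=n^2r$.
Since $n^2(u_j,j)=u_j(n^2,n-1)-v_j(0,1)$, the convex polygonal path with successive edges $\epsilon(u_j,j)$ can be placed so that it runs from $r'(0,1)$ to $r(n^2,n-1)$, where $n^2r'=\epsilon\sum_jv_j$.
We have $r'\leq r$, because $v_{n-2-j}=j+1\leq u_j$.
So the path lies in the triangle defining $B_{n,1}(\lambda)$.

Choose a slightly smaller closed triangle that contains the path and the branch cut away from its far side.
Let $U\subset X$ be the rational homology ball over it, and let $V=X\setminus\operatorname{int}U$.
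Now forget the node and cut off the corner of this triangle along the path.
The result is the moment polygon of a toric manifold $N$, which agrees with $U$ near their common boundary, a lens space.
The \emph{rational blow-up of size $r$} is the closed symplectic manifold $(\tX,\tom)=V\cup N$.
The piece $N$ retracts onto a linear chain of symplectic spheres $S_0,\dots,S_{n-2}$ of area $\epsilon$, with
\[S_0^2=-(n+2),\qquad S_j^2=-2\quad(j\geq1),\qquad S_j\cdot S_{j+1}=1.\]

As $N$ is simply connected, $\pi_1(\tX)=\pi_1(\tX/N)=\pi_1(X/U)$ is trivial.
Mayer--Vietoris gives $H^2(X;\R)=H^2(V;\R)$ and an orthogonal splitting
\begin{equation}\label{eq:split}
H_2(\tX;\R)=H_2(X;\R)\oplus\R\langle S_0,\dots,S_{n-2}\rangle,
\end{equation}
in which the first component of a class is determined by its restriction to $V$.
In particular, $[\tom]$ and $\tc=c_1(\tX)$ have first components $[\omega]$ and $c_1$.
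The chain is negative definite, so $b_2^+(\tX)=1$.

The basis of the second summand that is dual to the $S_j$ is
\begin{equation}\label{eq:dual}
S_i^*=-\frac1{n^2}\sum_{j}u_{\min(i,j)}\,v_{\max(i,j)}\,S_j.
\end{equation}
Indeed, $S_i^*\cdot S_j=\delta_{ij}$ follows from the facts that $u_j$ and $v_j$ are affine in $j$, that $u_1=(n+2)u_0$ and $v_{n-1}=0$, and that $u_iv_j-u_jv_i=n^2(i-j)$.
The last identity also gives
\begin{equation}\label{eq:cyclic}
S_i^*=u_iS_0^*+\sum_{j<i}(i-j)S_j.
\end{equation}
By adjunction, $\tc\cdot S_0=-n$ and $\tc\cdot S_j=0$ for $j\geq1$.
Hence
\begin{equation}\label{eq:T}
\tc=c_1+T,\qquad\text{where}\quad T=-nS_0^*=\frac1n\sum_jv_jS_j.
\end{equation}
From \eqref{eq:dual} we read off
\begin{equation}\label{eq:products}
(S_i^*)^2=-\frac{u_iv_i}{n^2},\qquad T\cdot S_i^*=\frac{v_i}{n},\qquad T^2=-(n-1).
\end{equation}

\section{Constructing Lagrangian pinwheels}\label{sec:construction}

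\subsection{One visible pinwheel}

\begin{lemma}\label{lem:model}
Let $\alpha>0$ and $\beta>(n-1)\alpha$.
There is a symplectic form $\omega_0$ on $X$ with
\[\omega_0(R_1)=n\alpha,\qquad\omega_0(R_2)=n(\beta-\alpha),\]
and there are symplectic spheres $\Sigma_+$ and $\Sigma_-$ in the classes $W_1$ and $Z+F$, meeting once, transversely and positively, with the following properties.
\begin{enumerate}
\item The complement of $\Sigma_+\cup\Sigma_-$ is symplectomorphic to the part of $B_{n,1}$ over
\[\Delta\cap\{y<\beta,\ x-(n+1)y<\alpha\}.\]
\item The pinwheel $L$ in this complement has class $\pm Z$ modulo $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Delzant trapezoid
\[P=\{x\geq0,\quad 0\leq y\leq\alpha+\beta,\quad x+(n-1)y\leq n\beta\}.\]
Its toric manifold is the Hirzebruch surface of degree $n-1$, which is $X$ with a symplectic form $\omega_0$.
The fibers of the ruling have class $F$ and area $\alpha+\beta$.
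The sphere $\Sigma_-$ over the top edge is the section of square $1-n$, so it has class $Z+F$, and its area is $\beta-(n-1)\alpha$.
This gives $\omega_0(Z)=-n\alpha$ and the stated periods.

Make a small nodal trade at the origin.
The eigenline of the node is the diagonal, which meets the slanted edge at $(\beta,\beta)$.
Now change the branch cut so that it runs from the node to this point.
Up to an integral affine map, the new diagram is the image of $P$ under
\[\Phi(x,y)=\bigl(n\beta-x-(n-1)y,\ \beta-y\bigr)+\max(y-x,0)\,(n,1);\]
see Figure \ref{fig:model}.
The second term is the shear that straightens the traded corner.
The map $\Phi$ sends $(\beta,\beta)$ to the origin, the diagonal to the line spanned by $(n,1)$, and the three other corners of $P$ to
\[(0,\beta),\qquad \bigl((n+1)\beta+\alpha,\ \beta\bigr),\qquad\alpha(n^2,n-1).\]
So the new diagram is $\Delta\cap\{y\leq\beta,\ x-(n+1)y\leq\alpha\}$, and $\Sigma_-$ lies over the edge $x-(n+1)y=\alpha$.
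Let $\Sigma_+$ be the sphere over the edge $y=\beta$.
Then (1) holds.
The sphere $\Sigma_+$ meets $\Sigma_-$ once and meets the fiber over the slanted edge of $P$ once, so its class is $W_1$.

In $P$, the pinwheel $L$ lies over the diagonal between the node and $(\beta,\beta)$.
Away from its ends it has the form $\{x=y,\ \theta_1+\theta_2=\text{const}\}$ in action-angle coordinates.
Take $x_0<\beta-(n-1)\alpha$ to the right of the region of the nodal trade.
The fiber $\{x=x_0,\ \theta_1=0\}$ of the ruling meets $L$ once, transversely.
Thus $[L]\cdot F=\pm1$ and $[L]\cdot(Z+F)=0$ modulo $n$, and (2) follows from \eqref{eq:numbers}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
  \fill[opacity=0.1] (0,0)--(3,0)--(0.8,2.2)--(0,2.2)--cycle;
  \draw[thick] (3,0)--(0.8,2.2);
  \draw[thick,blue] (0,2.2)--(0,0)--node[below]{$\Sigma_+$}(3,0);
  \draw[thick,orange] (0,2.2)--node[above]{$\Sigma_-$}(0.8,2.2);
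  \draw[dashed] (0,0)--(0.4,0.4);
  \draw[thick,red] (0.4,0.4)--node[below right]{$L$}(1.5,1.5);
  \node at (0.4,0.4) {$\times$};
  \draw[->] (3.2,1.1)--node[above]{$\Phi$}(4.4,1.1);
  \begin{scope}[shift={(5,0.3)}]
    \fill[opacity=0.1] (0,0)--(2.8,0.7)--(5.2,1.5)--(0,1.5)--cycle;
    \draw[thick] (0,1.5)--(0,0)--(2.8,0.7);
    \draw[thick,blue] (0,1.5)--node[above]{$\Sigma_+$}(5.2,1.5);
    \draw[thick,orange] (2.8,0.7)--node[below right]{$\Sigma_-$}(5.2,1.5);
    \draw[thick,red] (0,0)--node[above left]{$L$}(2.2,1.1);
    \draw[dashed] (0,0)--(2.2,1.1);
    \node at (2.2,1.1) {$\times$};
  \end{scope}
\end{tikzpicture}
\caption{The trapezoid $P$ after the nodal trade, and the same fibration with the opposite branch cut, drawn for $n=2$.}
\label{fig:model}
\end{figure}

\subsection{Sufficiency of the inequalities}

\begin{proposition}\label{prop:existence}
If $\omega$ satisfies \eqref{eq:cone}, then $(X,\omega)$ contains an $L_{n,1}$-pinwheel in the class $Z$ modulo $n$ that misses symplectic spheres in the classes $W_1$ and $W_2$.
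\end{proposition}

\begin{proof}
Choose $\alpha>0$ so small that
\[t\coloneqq\frac{\omega(R_1)}{n}-\alpha\geq0\qquad\text{and}\qquad\beta\coloneqq\frac{\omega(R_2)}{n}+\alpha>(n-1)\alpha,\]
and take $\omega_0$, $\Sigma_\pm$ and $L$ from Lemma \ref{lem:model}.
Smoothing the double point of $\Sigma_+\cup\Sigma_-$ gives a symplectic sphere $Q$ that misses $L$.
Its class is $W_1+Z+F=W_2$, and by \eqref{eq:numbers}
\[Q^2=4,\qquad Q\cdot R_1=n,\qquad Q\cdot R_2=0.\]
Inflate along $Q$ by the amount $t$, away from $L$.
The resulting form $\omega_t$ equals $\omega_0$ near $L$, so $L$ is still an $L_{n,1}$-pinwheel, and $Q$ is still symplectic.
Moreover
\[\omega_t(R_1)=n\alpha+nt=\omega(R_1),\qquad\omega_t(R_2)=n(\beta-\alpha)=\omega(R_2).\]
Hence $[\omega_t]=[\omega]$, and Theorem \ref{thm:unique} carries $L$ and $Q$ over to $(X,\omega)$.

To keep a sphere in the class $W_1$ as well, note that $\Sigma_+^2=n+1>0$.
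So $\Sigma_+$ has a small symplectic push-off $C$ that misses $L$ and the double point, and meets $\Sigma_\pm$ transversely and positively.
Smooth the double point away from $C$, and make $C$ orthogonal to $Q$ before inflating.
By Lemma \ref{lem:inflation}, $C$ stays symplectic.
\end{proof}

\section{Obstructing pinwheels}\label{sec:obstruction}

Throughout this section $B_{n,1}(\lambda)$ is symplectically embedded in $(X,\omega)$, and its pinwheel $L$ has class $\pm Z$ modulo $n$.
We use the notation of Section \ref{sec:chain} for the rational blow-up of size $r\in(0,\lambda)$.

\subsection{An integral class}

Let $(R,i)$ be either $(R_1,n-2)$ or, if $n$ is odd, $(R_2,1)$.
The relevant numbers are as follows.
\[
\begin{array}{c|c|c|c|c}
(R,i) & R^2 & c_1\cdot R & u_i & v_i\\ \hline
(R_1,n-2) & -(n+1) & n-1 & n^2-n-1 & 1\\
(R_2,1) & -4 & 2 & n+2 & n-2
\end{array}
\]
In both cases $v_i$ is coprime to $n$.
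Using the splitting \eqref{eq:split}, define
\[G=\frac1nR+S_i^*\in H_2(\tX;\R).\]
By \eqref{eq:T} and \eqref{eq:products},
\begin{equation}\label{eq:G}
G^2=\frac{R^2-u_iv_i}{n^2}=-1,\qquad\tc\cdot G=\frac{c_1\cdot R+v_i}{n}=1.
\end{equation}

\begin{lemma}\label{lem:integral}
The class $G$ is integral.
\end{lemma}

\begin{proof}
Modulo $n$ the class $R$ is a multiple of $[L]$, and $L$ is disjoint from $V$.
So the restriction of $R$ to $V$ vanishes modulo $n$, that is, it equals $n\xi$ for some $\xi\in H^2(V;\Z)$.
Since $H^3(\tX,V;\Z)\cong H_1(N;\Z)=0$, the class $\xi$ extends to an integral class $G'$ on $\tX$.
The first component of $G'$ in \eqref{eq:split} is $R/n$.

The difference $G'-G$ thus lies in the real span of the $S_j$ and pairs integrally with each of them, so it is an integer combination of the $S_j^*$.
By \eqref{eq:cyclic}, after adding an integer combination of the $S_j$ to $G'$, we have
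\[G'=G+tS_0^*\qquad\text{with }t\in\Z.\]

First, $\tc\cdot G'=1+t(n-1)/n$ is an integer.
Hence $n$ divides $t$, and $G'=G+sT$ with $s\in\Z$.

Second, $\tc$ is characteristic, so the number
\[(G')^2+\tc\cdot G'=(G^2+\tc\cdot G)+2s\,G\cdot T+(s^2+s)\,T^2=\frac{2sv_i}{n}-(s^2+s)(n-1)\]
is an even integer.
Hence $n$ divides $sv_i$, and so $n$ divides $s$.
By \eqref{eq:T} the class $sT$ is then integral, and so is $G=G'-sT$.
\end{proof}

\subsection{Necessity of the inequalities}

\begin{proposition}\label{prop:obstruction}
We have $\omega(R_1)\geq n\lambda$ and $\omega(R_2)>0$.
\end{proposition}

\begin{proof}
By \eqref{eq:dual}, the area of $G$ in the blow-up of size $r$ is
\[f(r)\coloneqq\tom(G)=\frac{\omega(R)}{n}-\gamma r,\]
where $\gamma>0$ does not depend on $r$.
For $i=n-2$ we have $\gamma r=\epsilon\sum_ju_j/n^2=r$, so $\gamma=1$.

By \eqref{eq:G} and Lemma \ref{lem:integral}, Theorem \ref{thm:taubes} applies to $G$.
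It gives $f(r)\geq0$ or $f(r)\leq-\tom(\tc)$.
As $\tom(\tc)=\omega(c_1)+\tom(T)>\omega(c_1)>0$, we conclude that
\begin{equation}\label{eq:gap}
f(r)\notin\bigl[-\omega(c_1),\,0\bigr)\qquad\text{for all }r\in(0,\lambda).
\end{equation}

On the other hand, $\omega(R)/n>-\omega(c_1)$.
Indeed, on $S^2\times S^2$ we have $\omega(R)>-a-b$ and $\omega(c_1)=2a+2b$, while on $X_1$ we have $\omega(R_1)>-h$ and $\omega(c_1)=3h-\mu>h$.
So $f(r)>-\omega(c_1)$ for small $r$.
Since $f$ is continuous, \eqref{eq:gap} forces $f\geq0$ on all of $(0,\lambda)$.
Therefore $\omega(R)\geq n\gamma\lambda>0$.
This proves the claim for $R_1$, and for $R_2$ when $n$ is odd.
When $n$ is even, $\omega(R_2)=2\mu>0$.
\end{proof}

Every $L_{n,1}$-pinwheel is the pinwheel of some embedded $B_{n,1}(\lambda)$.
So Propositions \ref{prop:existence} and \ref{prop:obstruction} together prove Theorems \ref{thm:A} and \ref{thm:B}.

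\section{Corollaries of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:corollaries}

For an $L_{n,1}$-pinwheel $L$, the residue $c_1\cdot[L]\in\Z_n$ can be computed in a neighborhood of $L$.
By Lemma \ref{lem:model} and \eqref{eq:numbers} it equals $\pm1$; compare \cite[Lemma 2.13]{ES}.
Since $c_1\cdot Z\equiv1$, it follows that
\begin{equation}\label{eq:unit}
\text{if $[L]$ is a multiple of $Z$ modulo $n$, then $[L]=\pm Z$.}
\end{equation}
Below, toric forms on $X$ are identified with standard ones by Theorem \ref{thm:unique}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(1) For $\alpha\geq1$ the ball is contained in the cylinder.
Conversely, suppose that $B_{n,1}(1)$ embeds in $B_{n,1}(\alpha,\infty)$, and let $\lambda<1$.
The image of $B_{n,1}(\lambda)$ is relatively compact, so it lies over $\Delta\cap\{x<n^2\alpha,\ y<\beta\}$ for some large $\beta>(n-1)\alpha$.
On $\Delta$ we have $x-(n+1)y\leq x/n^2$.
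By Lemma \ref{lem:model}(1), the ball $B_{n,1}(\lambda)$ therefore embeds in $(X,\omega_0)$ away from $\Sigma_-$.
Its pinwheel pairs trivially with $Z+F$, so its class is a multiple of $Z$, and hence is $\pm Z$ by \eqref{eq:unit}.
Proposition \ref{prop:obstruction} gives $n\alpha=\omega_0(R_1)\geq n\lambda$.
Now let $\lambda\to1$.

(2) A pinwheel $L\subset V_{-m}$ lies in the interior of a closed disc subbundle.
The symplectic cut of this subbundle is a toric Hirzebruch surface of degree $m$.
We may identify it with $X$ so that the zero section has class $-R_1$ if $m=n+1$, and class $-R_2$ if $m=4$ and $n$ is odd.
The class $[L]$ is a multiple of the zero section, hence of $Z$, so it is $\pm Z$ by \eqref{eq:unit}.
The zero section has positive area, which contradicts Proposition \ref{prop:obstruction}.

(3) A Lagrangian $\RP^2$ is an $L_{2,1}$-pinwheel.
By Audin's congruence \cite{Au}, its class has Pontryagin square $1$ modulo $4$, and the only such class in $H_2(X_1;\Z_2)$ is $H$.
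Now apply Theorem \ref{thm:B} with $k=1$.
\end{proof}

\end{document}
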